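\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\Aut{{\rm \textsf{Aut}}}
\def\Fix{{\rm \textsf{Fix}}}
\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}
\def\PGL{{\rm PGL}}
\def\PG{{\rm PG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent{\bf Proof.}}{\rule{2mm}{2mm}\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{Point-primitive and insoluble point-transitive automorphism groups of finite inversive planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apart from two sporadic designs, the Steiner $3$-designs with the largest possible blocks are the finite inversive planes, and it is an old conjecture that those of odd order are Miquelian. We prove this for every plane that has an insoluble point-transitive automorphism group. It follows that a finite inversive plane with a point-primitive automorphism group is Miquelian or Suzuki--Tits.
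\end{abstract}

\section{Introduction}

A {\it Steiner $3$-design}, or $3$-$(v,k,1)$ design, is a pair $\mathcal D=(\mathcal P,\mathcal B)$, where $\mathcal P$ is a set of $v$ {\it points} and $\mathcal B$ is a family of $k$-subsets of $\mathcal P$, called {\it blocks}, such that any three points lie in a unique block. We always assume $3<k<v$. The permutations of $\mathcal P$ that preserve $\mathcal B$ form the group $\Aut(\mathcal D)$, and its subgroups are the {\it automorphism groups} of $\mathcal D$. Such a group is {\it point-transitive}, {\it point-primitive} or {\it block-transitive} if its action on $\mathcal P$ or $\mathcal B$ has the corresponding property.

The flag-transitive Steiner $3$-designs were determined by Huber \cite{Huber}. A block-transitive group of a Steiner $3$-design is point-primitive \cite{MT}, and Gan and Liu \cite{GL} proved that it is affine or almost simple. Alternating and exceptional socles were then studied in \cite{LLY1,LLY2}. These arguments rest on the fact that the number of blocks divides the group order, and on the bound
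\begin{equation}\label{bound}
k\le\left\lfloor\sqrt v+\tfrac32\right\rfloor .
\end{equation}
The first of these tools is lost if only the action on points is prescribed. We show that, for the designs attaining \eqref{bound}, the action on points is nevertheless enough.

With two exceptions, these designs are the {\it inversive planes}. An inversive plane of {\it order} $n$ is a $3$-$(n^2+1,n+1,1)$ design, and its blocks are called {\it circles}. Two families are known. The {\it Miquelian} plane has point set $\PG(1,n^2)$, and its circles are the images of $\PG(1,n)$ under $\PGL(2,n^2)$. The {\it Suzuki--Tits} plane, for $n=2^{2e+1}\ge 8$, consists of the plane sections of the Suzuki--Tits ovoid. Whether there are others is a basic open problem of finite geometry \cite[Chapter 6]{Dem}. Dembowski \cite{Dem63} proved that every plane of even order comes from an ovoid of $\PG(3,n)$, and this led to the following theorem.

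\begin{theorem}{\rm\cite{BS}}\label{even}
An inversive plane of even order with a point-transitive automorphism group is Miquelian or Suzuki--Tits.
\end{theorem}

No such embedding is known for odd order, and $n$ is not even known to be a prime power. A plane of odd order is Miquelian if it has a Desarguesian derived plane \cite{Thas}, or a group that is $2$-transitive on points \cite{Hering}. The other group-theoretic characterizations known to us prescribe particular subgroups or central automorphisms, or assume transitivity on circles; see \cite[Chapter 6]{Dem} and \cite{Steinke}. Our main result assumes only transitivity on points.

\begin{theorem}\label{main}
Let $G$ be a point-transitive automorphism group of an inversive plane $\mathcal D$ of odd order $n\ge5$. Then one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $\mathcal D$ is Miquelian and $\PSL(2,n^2)\le G\le{\rm P\Gamma L}(2,n^2)$.
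\item $G$ is soluble and $|G|\equiv2\pmod 4$.
\item $G$ is soluble and has a semiregular abelian normal subgroup $A$ of order $(n^2+1)/2$. A point stabilizer contains a unique involution, and this involution inverts $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
A finite inversive plane that admits a point-primitive automorphism group, or an insoluble point-transitive automorphism group, is Miquelian or Suzuki--Tits.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\mathcal D$ be a Steiner $3$-design attaining the bound \eqref{bound}, with a point-primitive or insoluble point-transitive automorphism group. Then $\mathcal D$ is a Miquelian plane, a Suzuki--Tits plane, the $3$-$(8,4,1)$ design or the Witt $3$-$(22,6,1)$ design.
\end{corollary}

Corollary \ref{cor1} is the counterpart for $3$-designs of the theorems of Kantor \cite{Kantor} on primitive projective planes and of Gill \cite{Gill07,Gill16} on insoluble transitive groups of projective planes. Each of those theorems leaves a family of groups unresolved, whereas Corollary \ref{cor1} has no exception. Cases (ii) and (iii) of Theorem \ref{main} both occur in the Miquelian plane: take a cyclic subgroup of order $n^2+1$ of $\PGL(2,n^2)$, and its normalizer. We do not prove that the plane is Miquelian in these two cases. That question resembles the problem of cyclic projective planes and remains open.

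The idea of comparing the size of a class of involutions with the number of points is taken from Gill \cite{Gill07}. The covering of the points by the blocks fixed by an element of order $3$ is used by Gan and Liu \cite{GL}. Most of Lemmas \ref{sub} and \ref{inv} goes back to Dembowski and Hughes \cite{Dem,DH}, and we include proofs for completeness.

\section{Notation and preliminaries}

Until the proofs of the corollaries, $\mathcal D=(\mathcal P,\mathcal B)$ is an inversive plane of odd order $n\ge5$, and
\[v=n^2+1,\qquad w=v/2 .\]
Thus $w\ge13$, every prime divisor of $w$ is congruent to $1$ modulo $4$, and $(w,n+1)=1$. Since $v\equiv2\pmod4$, every $2$-subgroup of $\Aut(\mathcal D)$ has an orbit of length at most $2$ on $\mathcal P$. We write $\Fix(g)$ for the set of points fixed by $g$, and $g^G$ for a conjugacy class. A {\it four-group} is a noncyclic group of order $4$.

For $\alpha\in\mathcal P$, the other points and the circles through $\alpha$ form an affine plane of order $n$. Let $\Pi_\alpha$ be its projective completion, with line at infinity $\ell_\infty$. The stabilizer $\Aut(\mathcal D)_\alpha$ acts faithfully on $\Pi_\alpha$ and fixes $\ell_\infty$. We use the standard facts on collineations in \cite{HP}, including Baer's theorem: an involution of a projective plane of odd order is a homology or fixes a subplane pointwise. We also use Qvist's theorem: the tangents of an oval are concurrent if the plane has even order, and no three of them are concurrent if it has odd order.

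\begin{lemma}\label{sub}
Let $g\in\Aut(\mathcal D)$ have prime order $s$, and suppose that $\Fix(g)$ is not contained in a circle. Then $s$ is odd and $|\Fix(g)|=m^2+1$, where $m\ge3$ is odd and $m^3\le n$. If $s=3$, then $n+1$ divides $(m+1)(m^3+1)$.

In particular, a nonidentity automorphism fixes at most $n+1$ points.
\end{lemma}

\begin{proof}
Put $F=\Fix(g)$ and let $\alpha\in F$. The set $F\setminus\{\alpha\}$ contains a triangle of $\Pi_\alpha$. Its sides and $\ell_\infty$ are four fixed lines, no three concurrent. So the fixed points and lines of $g$ form a subplane of $\Pi_\alpha$ containing $\ell_\infty$, of order $m$ say, with $2\le m<n$. As $|F|=m^2+1$, the number $m$ does not depend on $\alpha$. Hence a $g$-invariant circle that meets $F$ does so in $m+1$ points. The circle through three points of $F$ is invariant, so exactly $m(m^2+1)$ invariant circles meet $F$.

Suppose $s=2$, and take $\beta\notin F$. The circles through $\beta$, $\beta^g$ and a point of $F$ are invariant, and they partition $F$. Then $m+1$ divides $m^2+1$, which is impossible. So $s$ is odd.

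Two invariant circles that share a point outside $F$ share its whole orbit, and therefore coincide. Hence $m(m^2+1)(n-m)\le n^2-m^2$, that is, $m^3\le n$. The number of points on none of these $m(m^2+1)$ circles is $(n-m)(n-m^3)$. If $s=3$, the orbit of such a point lies on an invariant circle, which is disjoint from $F$. These circles partition the points in question. So $n+1$ divides $(n-m)(n-m^3)$, and hence divides $(m+1)(m^3+1)$.

Finally, take an invariant circle $C$ that meets $F$ and does not contain $\alpha$. Then $C$ is an oval of $\Pi_\alpha$, and $C\cap F$ is an oval of the fixed subplane. The tangents to $C$ at the points of $C\cap F$ are fixed by $g$, so they are the $m+1\ge3$ tangents of $C\cap F$. By Qvist's theorem, $m$ is odd. The last assertion of the lemma follows by passing to a power of prime order.
\end{proof}

Let $t$ be an involution fixing a point $\alpha$. By Lemma \ref{sub} and Baer's theorem, $t$ is a homology of $\Pi_\alpha$, and there are two possibilities.
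\begin{itemize}
\item The axis is $\ell_\infty$ and the centre is a point $\alpha'\in\mathcal P$. Then $\Fix(t)=\{\alpha,\alpha'\}$, and $t$ fixes every circle through $\alpha$ and $\alpha'$. We call $t$ a {\it half-turn}.
\item The centre lies on $\ell_\infty$ and $\Fix(t)$ is a circle. We call $t$ an {\it inversion}.
\end{itemize}

\begin{lemma}\label{inv}
The pointwise stabilizer of a circle $C$ in $\Aut(\mathcal D)$ has order at most $2$.
\end{lemma}

\begin{proof}
Let $g\ne1$ fix $C$ pointwise and let $\beta\notin C$. For each $\gamma\in C$, the element $g$ is a perspectivity of $\Pi_\gamma$ with centre on $\ell_\infty$. So $\beta^g\neq\beta$, and the circle through $\gamma,\beta,\beta^g$ is invariant. As $\gamma$ varies we obtain at least two such circles, and they meet in $\{\beta,\beta^g\}$. Therefore $g^2=1$, and the pointwise stabilizer of $C$ is an elementary abelian $2$-group.

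Suppose that it contains two involutions $g$ and $h$. They are commuting homologies of $\Pi_\gamma$ with the same axis, so they have the same centre. Thus the circle through the three distinct points $\beta,\beta^g,\beta^h$ contains every $\gamma\in C$, which is absurd.
\end{proof}

\begin{lemma}\label{four}
Let $H\le\Aut(\mathcal D)_\alpha$.
\begin{enumerate}[{\rm(i)}]
\item If $H$ contains an inversion, then $H$ has no elementary abelian subgroup of order $8$, and every four-group in $H$ contains both a half-turn and an inversion.
\item If $H$ contains a four-group whose involutions are all half-turns, then all half-turns fixing $\alpha$ have the same two fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E\le H$ be elementary abelian of order $2^e\ge4$. Since $n^2$ is odd, $E$ fixes a point $\beta\ne\alpha$.

Suppose first that $E$ contains an inversion $t$, with centre $P$ and axis $a$ in $\Pi_\alpha$. Another inversion $t'\in E$ fixes $P$ and $a$, and by Lemma \ref{inv} its axis is not $a$. So its centre is $a\cap\ell_\infty\ne P$, and its axis is the line $\beta P$. By Lemma \ref{inv} again, $E$ contains at most two inversions. The inversions in $E$ are the elements outside the kernel of the action on $\ell_\infty$. Hence $|E|=4$, and $E$ contains a half-turn.

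Now suppose that all involutions of $E$ are half-turns. By Sylow's theorem, $E$ lies in a $2$-subgroup of $H$ containing an inversion $t$. This subgroup fixes a point other than $\alpha$, which must be $\beta$. So the circle $\Fix(t)$ passes through $\alpha$ and $\beta$, and is therefore $E$-invariant. By Lemma \ref{inv}, $E$ centralizes $t$. Then $E\times\langle t\rangle$ contradicts the previous paragraph.

(ii) Let $U$ be the group of elements of $\Aut(\mathcal D)_\alpha$ that induce elations of $\Pi_\alpha$ with axis $\ell_\infty$. It is semiregular on $\mathcal P\setminus\{\alpha\}$, so it has odd order. A half-turn fixing $\alpha$ centralizes no nonidentity element of $U$, and so inverts $U$. The three involutions of a four-group can all invert $U$ only if $U=1$. But the product of two involutory homologies with axis $\ell_\infty$ and distinct centres is a nonidentity elation.
\end{proof}

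\begin{lemma}\label{class}
Let $G\le\Aut(\mathcal D)$ be point-transitive and let $t\in G$ be an involution. If $t$ has no fixed point, then $t$ is an odd permutation of $\mathcal P$. Otherwise, $w$ divides $|t^G|$.
\end{lemma}

\begin{proof}
In the first case, $t$ is a product of $w$ transpositions. In the second, counting in two ways gives
\begin{equation}\label{count}
|t^G|\cdot|\Fix(t)|=v\cdot|t^G\cap G_\alpha| ,
\end{equation}
and $|\Fix(t)|\in\{2,n+1\}$ is coprime to $w$.
\end{proof}

The next lemma will control the elements of order $3$.

\begin{lemma}\label{arith}
Let $m\ge3$ be odd with $m^3\le n$. Suppose that $m^2+1$ divides $n^2+1$ and that $n+1$ divides $(m+1)(m^3+1)$. Then $w$ is not a square.
\end{lemma}

\begin{proof}
Write $(m+1)(m^3+1)=c(n+1)$, so that $1\le c\le m+1$. Modulo $m^2+1$ we have $c(n+1)\equiv2$ and $n^2\equiv-1$, whence $(2-c)^2+c^2\equiv0$. Thus $m^2+1$ divides $2((c-1)^2+1)$, and the quotient is $1$ or $2$.

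If the quotient is $2$, then $c=m+1$ and $n=m^3$. In this case $w$ is the product of the coprime numbers $(m^2+1)/2$ and $m^4-m^2+1$. The latter lies strictly between $(m^2-1)^2$ and $m^4$, so $w$ is not a square.

If the quotient is $1$, then $m^2=2(c-1)^2+1$. As $m$ is odd, so is $c$. Modulo $c$ we have $m^2\equiv3$, and therefore
\[0\equiv m^4+m^3+m+1\equiv 2(2m+5).\]
Hence $12\equiv(2m)^2\equiv25\pmod c$. Since $m>1$, this gives $c=13$, $m=17$ and $n=6803$. Now $w=23140405$ is divisible by $5$ but not by $25$.
\end{proof}

We use the odd order theorem \cite{FT} freely, together with the normal complement theorems of Burnside and Frobenius and Dickson's list of subgroups of $\PSL(2,q)$; for the latter results see \cite{Hup}. We also need the following facts about simple groups.

\begin{lemma}\label{simple}
Let $T$ be a nonabelian finite simple group, and let $2^r$ be the largest order of an elementary abelian $2$-subgroup of $T$. Then $r\ge2$, and the following hold.
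\begin{enumerate}[{\rm(i)}]
\item {\rm\cite{ABG,GW}} If $r=2$, then $T$ is $\PSL(2,q)$, $\PSL(3,q)$ or $\PSU(3,q)$ with $q$ odd, or $\PSU(3,4)$, $A_7$ or $M_{11}$, and $T$ has one class of involutions. If the Sylow $2$-subgroups are dihedral, then $T$ is $\PSL(2,q)$ or $A_7$.
\item {\rm(See \cite{GLS}.)} If $r=3$, then $T$ is $G_2(q)$, ${}^2G_2(q)$ or ${}^3D_4(q)$ with $q$ odd, or $\PSL(2,8)$, $Sz(8)$, $\PSU(3,8)$, $J_1$, $O'N$ or $M_{12}$. Of these, only $M_{12}$ has more than one class of involutions.
\item {\rm\cite{Bender}} Suppose that $M<T$ has even order and $|M\cap M^g|$ is odd for all $g\in T\setminus M$. Then $T$ has one class of involutions, and $|T:M|-1$ is a power of $2$.
\item {\rm(See \cite{BHR}.)} If $T=\PSU(3,q)$ with $q\ge9$ odd, then a maximal subgroup of $T$ either fixes a point of $\PG(2,q^2)$ or has order at most $q(q^2-1)$. The subgroups of index $50$ in $\PSU(3,5)$ are isomorphic to $A_7$.
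\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}

In this section $G\le\Aut(\mathcal D)$ is point-transitive, $4$ divides $|G|$, and $\alpha\in\mathcal P$. The orbits of a normal subgroup of $G$ have a common length dividing $v$. So a normal subgroup of order divisible by $4$ contains an involution fixing $\alpha$. We first treat groups with a nontrivial normal subgroup of odd order.

\begin{lemma}\label{semireg}
Let $X$ be a normal subgroup of $G$ of odd order that is nilpotent of class at most $2$. Then $X$ is semiregular and abelian, and every involution of $G$ with a fixed point inverts $X$.
\end{lemma}

\begin{proof}
To prove that $X$ is semiregular, we may assume that it is a nontrivial $s$-group. Let $d$ be the length of its orbits. Then $s$ divides $w$, so $s\ge5$. Suppose that $X_\alpha\ne1$.

Let $u\in X$ have order $s$ and fix a point. Then $|\Fix(u)|$ is a positive multiple of $s$. If $\Fix(u)$ lay in a circle, that circle would be invariant and $s$ would divide $n+1$, which is false. So Lemma \ref{sub} applies to $u$. It shows that $|\Fix(u)|$ is even, that $n\ge27$, and that every nonidentity element of $X$ fixes at most
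\[f:=n^{2/3}+1\le\tfrac{10}{9}\,n^{2/3}\]
points. The orbit-counting lemma gives $|X|v/d\le v+|X|f$. As $|X|\ge5d$, we obtain
\begin{equation}\label{df}
v\le\tfrac54\,df .
\end{equation}

Choose $u\in X_\alpha$ of order $s$. If $X$ is abelian, then $u$ fixes $\alpha^X$ pointwise. So $d\le f$, and \eqref{df} gives $v\le\frac54f^2<n^2$, a contradiction. Thus abelian normal $s$-subgroups are semiregular, and this applies in general to $Z=Z(X)$. The set $\Fix(u)$ has even size and is a union of $Z$-orbits, so $|Z|\le f/2$. Since $X$ has class at most $2$, we have $|X:C_X(u)|\le|Z|$. The $C_X(u)$-orbit of $\alpha$ lies in $\Fix(u)$ and has length at least $d/|Z|$. Hence $d\le f^2/2$, and \eqref{df} gives
\[v\le\tfrac58f^3\le\tfrac58\left(\tfrac{10}9\right)^3n^2<n^2 ,\]
again a contradiction.

So $X$ is semiregular and $|X|$ divides $w$. If $t$ is an involution with a fixed point, then $C_X(t)$ is semiregular on $\Fix(t)$, whose size is coprime to $w$. Therefore $C_X(t)=1$, so $t$ inverts $X$ and $X$ is abelian.
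\end{proof}

\begin{proposition}\label{structure}
Suppose that $G$ has a nontrivial normal subgroup of odd order. Then $G$ has a semiregular abelian normal subgroup $A$ of order $w$, on which $G_\alpha$ acts faithfully. Moreover, $G_\alpha$ contains a unique involution, and this is a half-turn that inverts $A$.
\end{proposition}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $G$ of odd order. Then $A\neq1$. Put $C=C_G(A)$. By Lemma \ref{semireg}, no involution of $C$ fixes a point. So $4$ does not divide $|C|$, and $C$ has a characteristic subgroup $O$ of odd order and index at most $2$.

If $O\neq A$, choose a minimal normal subgroup $X/A$ of $G/A$ inside $O/A$. It is abelian and $A\le Z(X)$, so $X$ has class at most $2$. By Lemma \ref{semireg}, $X$ is abelian, contrary to the choice of $A$. Hence $O=A$. It follows that $C_\alpha=1$. By Lemma \ref{class}, $A$ is the set of even permutations in $C$.

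Let $t\in G_\alpha$ be an involution. For $g\in G$, the element $tt^g$ is even and centralizes $A$, so it lies in $A$. Thus $|t^G|\le|A|\le w$, and Lemma \ref{class} yields $|t^G|=|A|=w$. The product of two involutions of $G_\alpha$ lies in $C_\alpha=1$, so $t$ is the only one. Now \eqref{count} gives $|\Fix(t)|=2$.
\end{proof}

\begin{proposition}\label{soluble}
If $G$ has a nontrivial normal subgroup of odd order, then $G$ is soluble.
\end{proposition}

\begin{proof}
Take $A$ as in Proposition \ref{structure}, written additively. Put $H=G_\alpha$, let $t$ be the involution of $H$, and let $\Fix(t)=\{\alpha,\alpha'\}$. Each of the two orbits of $A$ has odd length and is $t$-invariant, so it contains one of $\alpha,\alpha'$. The group $H$ fixes both points. We may therefore identify $\mathcal P$ with $A\times\{0,1\}$ so that $\alpha=(0,0)$, $\alpha'=(0,1)$, and $A$ and $H$ act naturally on the first coordinate. Since $|G:AH|=2$, it is enough to show that $H$ is soluble.

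A Sylow $2$-subgroup of $H$ is cyclic or generalized quaternion. If it is cyclic, then $H$ has a normal $2$-complement and is soluble. So assume that $H$ contains $Q_8$. The centre of $Q_8$ inverts $A$, so every $Q_8$-composition factor of $A$ is a faithful irreducible module over a prime field of odd order. Such a module has dimension $2$. Hence $w=|A|$ is a square.

\smallskip
{\it Step 1: the base circles.} For a circle $B$, let $\Sigma(B)\in A$ be the sum of the first coordinates of its points. Then $\Sigma(B+a)=\Sigma(B)+(n+1)a$, and $(n+1,w)=1$. So $A$ is semiregular on the $2nw$ circles, and each orbit contains exactly one circle with $\Sigma(B)=0$. Call these $2n$ circles the {\it base circles}. A circle is a base circle if it is invariant under an element $h\in H$ with $C_A(h)=0$. In particular, every $t$-invariant circle is a base circle.

The $n+1$ circles through $\alpha$ and $\alpha'$ are $t$-invariant. For $\beta\ne\alpha,\alpha'$, the involution $t$ permutes the $n+1$ circles through $\beta$ and $\beta^t$, and fixes the one that contains $\alpha$ and $\alpha'$. As $n+1$ is even, it fixes another. So the $t$-invariant circles avoiding $\alpha$ and $\alpha'$ cover the other $n^2-1$ points, and there are at least $n-1$ of them. This accounts for all $2n$ base circles. Consequently every base circle is $t$-invariant, and each $\beta\ne\alpha,\alpha'$ lies on exactly two base circles: one through $\alpha$ and $\alpha'$, and one avoiding both.

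\smallskip
{\it Step 2: if $g\in H$ has order $3$, then $C_A(g)=0$.} Suppose not. Then $\Fix(g)$ has $2|C_A(g)|\ge10$ points and is invariant under $C_A(g)$. Since $A$ is semiregular on circles, $\Fix(g)$ is not contained in a circle. Let $m$ be as in Lemma \ref{sub}. Then $m^2+1=2|C_A(g)|$ divides $n^2+1$, and Lemma \ref{arith} contradicts the fact that $w$ is a square.

\smallskip
{\it Step 3: $H$ has at most one subgroup of order $3$.} Let $g\in H$ have order $3$, and let $0\ne x\in A$. By Step 2, $x+x^g+x^{g^2}=0$ and $\Fix(g)=\{\alpha,\alpha'\}$. The circle $B$ through the $\langle g\rangle$-orbit of $(x,0)$ is $g$-invariant, so it is a base circle. If it contains $\alpha$ and $\alpha'$, then $3\mid n-1$. If it avoids them, then $3\mid n+1$. By Step 1, therefore, $B$ depends only on $x$ and not on $g$.

As $B$ is $t$-invariant, it contains the points $(\pm x^g,0)$ and $(\pm x^{g^2},0)$. From $-x^g=x^{g^2}+x$ and $-x^{g^2}=x^g+x$ we get
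\[\{(-x^g,0),\,(-x^{g^2},0)\}\subseteq B\cap(B+x).\]
The circles $B$ and $B+x$ are distinct, so equality holds. Thus the set $\{x^g,x^{g^2}\}$ does not depend on $g$. If $h\in H$ also has order $3$, then $A$ is the union of the subgroups $\{x: x^h=x^g\}$ and $\{x:x^h=x^{g^2}\}$. One of them must equal $A$. Since $H$ is faithful on $A$, we conclude that $h\in\langle g\rangle$.

\smallskip
By Step 3, the Sylow $3$-subgroups of $H$ are cyclic, and a subgroup $H_1$ of index at most $2$ in $H$ centralizes all elements of order $3$. A $3'$-automorphism of a cyclic $3$-group is trivial if it fixes the elements of order $3$. So Burnside's theorem gives a normal $3$-complement $K$ in $H_1$. The $2$-subgroups of $K$ are cyclic or generalized quaternion, and their automorphism groups are $\{2,3\}$-groups. By Frobenius's theorem, $K$ has a normal $2$-complement. Hence $K$ is soluble, and so is $H$.
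\end{proof}

It remains to consider normal subgroups of even order. From now on, $T$ is a minimal normal subgroup of $G$ that has even order and consists of even permutations. By Lemma \ref{class}, every involution of $T$ is a half-turn or an inversion.

\begin{lemma}\label{Tsimple}
The group $T$ is nonabelian simple. It is not isomorphic to $\PSL(2,5)$, $\PSL(2,7)$, $\PSL(2,9)$, $A_7$, $M_{11}$ or $M_{12}$.
\end{lemma}

\begin{proof}
Suppose that $T$ is an elementary abelian $2$-group. Then $|T|>w$ by Lemma \ref{class}, and $|T:T_\alpha|=2$. If $T_\alpha$ contains an inversion, then $|T_\alpha|\le4\le n-1$ by Lemma \ref{four}. Otherwise its involutions are half-turns with the same two fixed points, and $T_\alpha$ is semiregular on the other $n-1$ points of a circle through them. In both cases $w<2(n-1)$, which is false.

So $T=T_1\times\cdots\times T_e$ with each $T_i$ nonabelian simple. Suppose $e\ge2$. Then $T$ has an elementary abelian subgroup of order $16$, and $T_\alpha$ has one of order $8$. By Lemma \ref{four} and the transitivity of $G$, all involutions of $T$ are half-turns. Let $t\in T_1$ be an involution. The perfect groups $T_2,\dots,T_e$ centralize $t$, so they fix both points of $\Fix(t)$. An involution of $T_2$ then has the same fixed points as $t$, so $T_1$ fixes them too. This is impossible, as $T$ is a nontrivial normal subgroup of a transitive group. Hence $e=1$.

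In the six listed groups, the classes of involutions have sizes $15$, $21$, $45$, $105$, $165$, and $396$ or $495$, respectively, and each class is invariant under all automorphisms. By Lemma \ref{class}, $w$ divides one of these numbers. But $w\ge13$, and all its prime divisors are congruent to $1$ modulo $4$.
\end{proof}

\begin{lemma}\label{nofour}
The stabilizer $T_\alpha$ contains no four-group.
\end{lemma}

\begin{proof}
Suppose that $E\le T_\alpha$ is a four-group. If $T$ contains an inversion, then so does every point stabilizer in $T$. By Lemma \ref{four} (i), $T$ then has at least two classes of involutions and no elementary abelian subgroup of order $16$. Lemma \ref{simple} gives $T\cong M_{12}$, contrary to Lemma \ref{Tsimple}.

So all involutions of $T$ are half-turns. By Lemma \ref{four} (ii), their fixed sets partition $\mathcal P$ into $w$ pairs, which $G$ permutes transitively. Let $M$ be the stabilizer in $T$ of the pair $\{\alpha,\alpha'\}$ containing $\alpha$. Then $M$ is a proper subgroup of odd index, and it contains $C_T(t)$ for every involution $t\in T_\alpha$. Let $S$ be a Sylow $2$-subgroup of $M$ containing $E$.

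Assume first that every involution of $S$ fixes $\alpha$. Then every involution of $M$ has fixed set $\{\alpha,\alpha'\}$, so $|M\cap M^g|$ is odd for $g\in T\setminus M$. By Lemma \ref{simple} (iii), $T$ is transitive on the pairs and $w-1$ is a power of $2$. Then $(n-1)(n+1)$ is a power of $2$, which forces $n=3$, a contradiction.

Hence some involution $\tau\in S$ interchanges $\alpha$ and $\alpha'$. The group $S_\alpha$ is semiregular on $\mathcal P\setminus\{\alpha,\alpha'\}$, and $C_{S_\alpha}(\tau)$ acts on the two points of $\Fix(\tau)$. So $C_S(\tau)$ is a four-group $\langle\tau,z\rangle$ with $z\in S_\alpha\cap Z(S)$. A $2$-group with a self-centralizing four-group is dihedral or semidihedral \cite[Chapter III]{Hup}, and here $|S|\ge8$. Since $\langle\tau,z\rangle$ fixes no point, it is not conjugate to $E$. In a semidihedral group all four-groups are conjugate, so $S$ is dihedral.

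By Lemmas \ref{simple} and \ref{Tsimple}, $T\cong\PSL(2,q)$ with $q\equiv\pm1\pmod 8$ and $q\ge17$. The centralizers of the three involutions of $E$ are then distinct maximal subgroups of $T$. They all lie in $M$, which is a contradiction.
\end{proof}

\begin{proposition}\label{miquel}
The plane $\mathcal D$ is Miquelian, and $T=\PSL(2,n^2)$ in its natural action.
\end{proposition}

\begin{proof}
By Lemma \ref{nofour}, $T$ contains neither an elementary abelian group of order $8$ nor $\mathbb Z_4\times\mathbb Z_4$, since every subgroup of index at most $2$ in these groups contains a four-group. So $T$ is as in Lemma \ref{simple} (i), and it has a single class $t^T$ of involutions. The group $\PSU(3,4)$ contains $\mathbb Z_4\times\mathbb Z_4$ and is excluded. So are $\PSL(3,q)$ with $q\equiv1\pmod4$ and $\PSU(3,q)$ with $q\equiv3\pmod4$, whose diagonal subgroups contain $\mathbb Z_4\times\mathbb Z_4$.

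Let $c$ be the number of orbits of $T$ on $\mathcal P$. These orbits have even length, because $T_\alpha$ does not contain a Sylow $2$-subgroup of $T$. So $c$ divides $w$. Since $G$ permutes the orbits transitively and preserves $t^T$, each orbit contains the same number of fixed points of $t$. So $c$ also divides $|\Fix(t)|$, and $c=1$. With Lemma \ref{class} we obtain
\begin{equation}\label{div}
v=|T:T_\alpha|\quad\text{and}\quad v\ \text{ divides }\ 2\,|t^T| .
\end{equation}
Three families remain. In each of them, $q$ is a power of an odd prime $p$.

\smallskip
{\it Case 1: $T=\PSL(3,q)$ with $q\equiv3\pmod4$.} Here $|t^T|=q^2(q^2+q+1)$. As $p\equiv3\pmod4$, it does not divide $v$. So $T_\alpha$ contains a Sylow $p$-subgroup of $T$, and therefore lies in the stabilizer of a point or a line of $\PG(2,q)$. By \eqref{div}, it has index $2$ in that stabilizer, and $v=2(q^2+q+1)$. A transvection has odd order and fixes $q+1$ points and $q+1$ lines of $\PG(2,q)$. Hence it fixes $2q+2$ points of $\mathcal P$. But $n^2=2q^2+2q+1$ gives $n+1<2q+2$, contrary to Lemma \ref{sub}.

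\smallskip
{\it Case 2: $T=\PSU(3,q)$ with $q\equiv1\pmod4$.} Here $|t^T|=q^2(q^2-q+1)$. If $q=5$, then \eqref{div} forces $v=50$ and $T_\alpha\cong A_7$, contrary to Lemma \ref{nofour}. If $q\ge9$, then \eqref{div} gives
\[|T_\alpha|\ge\frac{q(q-1)(q+1)^2}{2\,(3,q+1)}>q(q^2-1).\]
By Lemma \ref{simple} (iv), $T_\alpha$ fixes a point of $\PG(2,q^2)$. This point is nonisotropic, because $q^3+1$ does not divide $2|t^T|$. So $T_\alpha$ has index $2$ in its stabilizer, and $v=2q^2(q^2-q+1)$. A transvection fixes $q^2$ nonisotropic points, and hence $2q^2$ points of $\mathcal P$. But $n<\sqrt2\,q^2$ gives $n+1<2q^2$, contrary to Lemma \ref{sub}.

\smallskip
{\it Case 3: $T=\PSL(2,q)$ with $q\ge11$.} Let $q\equiv\varepsilon\pmod4$, where $\varepsilon=\pm1$. Then $|t^T|=q(q+\varepsilon)/2$. The number $q(q+\varepsilon)-1$ lies strictly between two consecutive squares, so $v\ne q(q+\varepsilon)$. By \eqref{div}, $|T_\alpha|$ is a proper multiple of the even number $(q-\varepsilon)/2$.

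By Dickson's list and Lemma \ref{nofour}, either $T_\alpha$ lies in a Borel subgroup, or it is cyclic of order dividing $(q\pm1)/2$, or it is dihedral of order $2i$ with $i$ an odd divisor of $(q\pm1)/2$. In the last two cases, either $|T_\alpha|$ divides $(q-\varepsilon)/2$ or $(|T_\alpha|,(q-\varepsilon)/2)\le2$, and both are impossible. So $T_\alpha$ lies in a Borel subgroup. Then $\varepsilon=1$, and $T_\alpha$ contains a nonidentity $p$-element and a cyclic subgroup of order $(q-1)/2$. The squares generate $\mathbb F_q$ additively, so $T_\alpha$ is the whole Borel subgroup. Thus $q=n^2$, and we may identify $\mathcal P$ with $\mathbb F_{n^2}\cup\{\infty\}$.

\smallskip
Finally we determine the circles. Let $L\cup\{\infty\}$ be a circle with $0\in L$. For $a\in L$, the map $x\mapsto2a-x$ lies in $T$ and fixes only $a$ and $\infty$. It is therefore a half-turn, and it preserves $L$. So $L$ is invariant under $x\mapsto x+2a$ for all $a\in L$. Since $p$ is odd, $L$ is an additive subgroup of order $n$.

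The $(n^2-1)/2$ nonzero squares of $\mathbb F_{n^2}$ act by multiplication on the $n+1$ circles through $0$ and $\infty$. The stabilizer of $L$ has order at least $(n-1)/2$, and it is semiregular on $L\setminus\{0\}$. So it is a subgroup of index at most $2$ in $\mathbb F_n^*$, and it generates $\mathbb F_n$ additively. Hence $L$ is a one-dimensional $\mathbb F_n$-subspace. The circles through $0$ and $\infty$ are thus those of the Miquelian plane. As $T$ is $2$-transitive and preserves both planes, the two planes coincide.
\end{proof}

\begin{proofof}{Theorem \ref{main}}
If $4$ does not divide $|G|$, then $G$ has a subgroup of odd order and index $2$, and (ii) holds. Otherwise, choose a minimal normal subgroup of $G$ that consists of even permutations. If its order is odd, then (iii) holds by Propositions \ref{structure} and \ref{soluble}. If its order is even, then (i) holds by Proposition \ref{miquel}, because the normalizer of $\PSL(2,n^2)$ in the symmetric group on $\PG(1,n^2)$ is ${\rm P\Gamma L}(2,n^2)$.
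\end{proofof}

\begin{proofof}{Corollary \ref{cor1}}
Planes of even order are covered by Theorem \ref{even}, and the plane of order $3$ is unique \cite{Witt}. If $n\ge5$ is odd, then $n^2+1$ is not a prime power, so a point-primitive group is insoluble. Now apply Theorem \ref{main}.
\end{proofof}

\begin{proofof}{Corollary \ref{cor2}}
Equality in \eqref{bound} gives $v\le k^2-k$. So the number $\lambda_2=(v-2)/(k-2)$ of blocks through two points is at most $k+1$. Fisher's inequality for a derived design gives $\lambda_2\ge k-1$.

If $\lambda_2=k+1$, then the number $\lambda_2(v-1)/(k-1)$ of blocks through a point is not an integer. If $\lambda_2=k$, then $\mathcal D$ is an inversive plane and Corollary \ref{cor1} applies. If $\lambda_2=k-1$, then the derived designs are projective planes of order $k-2$. The number of blocks is then $v(v-1)/k$ with $v\equiv4\pmod k$, so $k$ divides $12$. There is no projective plane of order $10$ \cite{LTS}, and the $3$-$(8,4,1)$ and $3$-$(22,6,1)$ designs are unique \cite{Witt}.
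\end{proofof}

\begin{thebibliography}{99}
\small

\bibitem{ABG} J. L. Alperin, R. Brauer, D. Gorenstein, Finite simple groups of $2$-rank two, Scripta Math. 29 (1973) 191--214.

\bibitem{BS} B. Bagchi, N. S. N. Sastry, Even order inversive planes, generalized quadrangles and codes, Geom. Dedicata 22 (1987) 137--147.

\bibitem{Bender} H. Bender, Transitive Gruppen gerader Ordnung, in denen jede Involution genau einen Punkt festl\"a\ss t, J. Algebra 17 (1971) 527--554.

\bibitem{BHR} J. N. Bray, D. F. Holt, C. M. Roney-Dougal, The Maximal Subgroups of the Low-Dimensional Finite Classical Groups, Cambridge University Press, 2013.

\bibitem{Dem63} P. Dembowski, Inversive planes of even order, Bull. Amer. Math. Soc. 69 (1963) 850--854.

\bibitem{Dem} P. Dembowski, Finite Geometries, Springer, 1968.

\bibitem{DH} P. Dembowski, D. R. Hughes, On finite inversive planes, J. London Math. Soc. 40 (1965) 171--182.

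\bibitem{FT} W. Feit, J. G. Thompson, Solvability of groups of odd order, Pacific J. Math. 13 (1963) 775--1029.

\bibitem{GL} Y. Gan, W. Liu, Block-transitive point-primitive automorphism groups of Steiner $3$-designs, arXiv:2112.00466.

\bibitem{Gill07} N. Gill, Transitive projective planes, Adv. Geom. 7 (2007) 475--528.

\bibitem{Gill16} N. Gill, Transitive projective planes and insoluble groups, Trans. Amer. Math. Soc. 368 (2016) 3017--3057.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{GW} D. Gorenstein, J. H. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I--III, J. Algebra 2 (1965) 85--151, 218--270, 354--393.

\bibitem{Hering} C. Hering, Endliche zweifach transitive M\"obiusebenen ungerader Ordnung, Arch. Math. 18 (1967) 212--216.

\bibitem{Huber} M. Huber, The classification of flag-transitive Steiner $3$-designs, Adv. Geom. 5 (2005) 195--221.

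\bibitem{HP} D. R. Hughes, F. C. Piper, Projective Planes, Springer, 1973.

\bibitem{Hup} B. Huppert, Endliche Gruppen I, Springer, 1967.

\bibitem{Kantor} W. M. Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, J. Algebra 106 (1987) 15--45.

\bibitem{LTS} C. W. H. Lam, L. Thiel, S. Swiercz, The non-existence of finite projective planes of order $10$, Canad. J. Math. 41 (1989) 1117--1123.

\bibitem{LLY1} T. Lan, W. Liu, F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs associated with alternating groups, Des. Codes Cryptogr. 91 (2023).

\bibitem{LLY2} T. Lan, W. Liu, F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs on exceptional groups of Lie type, arXiv:2305.08052.

\bibitem{MT} A. Mann, N. D. Tuan, Block-transitive point-imprimitive $t$-designs, Geom. Dedicata 88 (2001) 81--90.

\bibitem{Steinke} G. F. Steinke, A note on the Dembowski--Prohaska conjecture for finite inversive planes, Australas. J. Combin. 79 (2021) 527--541.

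\bibitem{Thas} J. A. Thas, The affine plane $AG(2,q)$, $q$ odd, has a unique one point extension, Invent. Math. 118 (1994) 133--139.

\bibitem{Witt} E. Witt, \"Uber Steinersche Systeme, Abh. Math. Sem. Univ. Hamburg 12 (1938) 265--275.

\end{thebibliography}

\end{document}
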